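\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[The conjecture of Harbourne, Schenck and Seceleanu]{An elementary proof of the conjecture of Harbourne, Schenck and Seceleanu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harbourne, Schenck and Seceleanu conjectured, and Mir\'o-Roig proved in \cite{MR}, that for $r\ge 2$ the quotient of $K[x_1,\dots,x_r]$ by the squares of $r+1$ general linear forms fails the Weak Lefschetz Property exactly when $r=6$ or $r\ge 8$. We give a short proof using only linear algebra. One determinant rules out surjectivity, and one symmetrized product rules out injectivity in the same degree. In the five remaining cases we write down a Lefschetz element and check it by hand.
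\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Powers of linear forms are a basic testing ground for the Weak Lefschetz Property (WLP), which asks that multiplication by some linear form have maximal rank in every degree. In characteristic zero, the property holds for monomial complete intersections, by Stanley \cite{stanley} and Watanabe \cite{watanabe}, and for artinian ideals generated by powers of linear forms in three variables, by Schenck and Seceleanu \cite{ss}. For
\[
A=K[x_1,\dots,x_r]/(\ell_1^2,\dots,\ell_{r+1}^2),\qquad \ell_i \text{ general linear forms},
\]
Harbourne, Schenck and Seceleanu \cite[Conjecture 5.5.2]{HSS} predicted that it fails when $r=6$ and when $r\ge 8$.

Migliore, Mir\'o-Roig and Nagel \cite[Theorem 6.1]{mmn} settled the case of even $r$ by means of fat points. Mir\'o-Roig \cite{MR} completed the classification. Her proof compares the Hilbert function of $A$ with a dimension formula of Sturmfels and Xu \cite{sx} through a binomial inequality, and it checks the cases $r\le5$ and $r=7$ with Macaulay2. Boij and Lundqvist \cite{BL} extended the classification to all uniform powers. They exhibit elements of an inverse system and estimate the degree of the expected Hilbert series; for squares, $r=9$ and $r=11$ need separate treatment. Their recent paper \cite{BL2} determines the Hilbert series of $A$ modulo a general linear form from a theorem on linear systems. In another direction, Booth, Singh and Vraciu \cite{BSV} found the exact range of degrees in which multiplication by a general linear form is injective on $A$. Independently, Jonsson Kling, Lundqvist, Mohammadi, Orth and S\'aenz-de-Cabez\'on \cite{JLMOS} classified the WLP when one of the squares is replaced by an arbitrary power. Both papers combine a description of an initial ideal with explicit kernel elements, whose construction is described in \cite{JLMOS} as technically challenging.

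The purpose of this note is to prove the full classification from scratch. We show that, for a general linear form $L$, the map $\times L:[A]_{d-1}\to[A]_d$ is neither injective nor surjective when $\lceil r/3\rceil<d\le\lfloor r/2\rfloor$. So there is no need to know the Hilbert function of $A$, and no case distinction by parity. We use no Gr\"obner basis, no computer, and no earlier theorem on Lefschetz properties.

The two halves of this assertion are known as statements. For non-surjectivity we reproduce the known argument: the determinant comes from Castravet and Tevelev \cite[Theorem 1.1]{CT}, and was applied to this problem in \cite[Theorem 5.1]{BL}. Non-injectivity is due to \cite[Section 5]{BSV}; see also \cite[Section 3]{JLMOS}. We do not claim that the kernel element itself is new. Our contribution is to obtain it by symmetrizing a single product, so that the required relation follows from one change of sign, and to settle the positive cases by a short count.

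Section 2 contains the notation, two standard lemmas and the statement of the theorem. Section 3 contains its proof.

\section{Background and preparatory results}

We work over a field $K$ of characteristic zero, and write $[A]_i$ for the component of degree $i$ of a graded algebra $A$.

\begin{definition}
A linear form $L$ in a standard graded artinian $K$-algebra $A$ is a \emph{Lefschetz element} if, for every $i$, the map $\times L:[A]_{i-1}\to[A]_i$ is injective or surjective. The algebra has the \emph{WLP} if such an element exists.
\end{definition}

The following criterion is well known (compare \cite{watanabe}).

\begin{lemma}\label{criterion}
If $\dim_K A/LA\le\dim_K[A]_d$ for some $d\ge0$, then the linear form $L$ is a Lefschetz element of $A$.
\end{lemma}

\begin{proof}
Let $\kappa_i$ and $\gamma_i$ be the dimensions of the kernel and the cokernel of $\times L:[A]_{i-1}\to[A]_i$. Then $\gamma_i=\kappa_i+\dim_K[A]_i-\dim_K[A]_{i-1}$. Using this for $i\le d$, we get
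\[
\dim_K A/LA=\sum_{i\ge0}\gamma_i=\dim_K[A]_d+\sum_{i\le d}\kappa_i+\sum_{i>d}\gamma_i .
\]
The hypothesis forces $\kappa_i=0$ for $i\le d$ and $\gamma_i=0$ for $i>d$.
\end{proof}

It is convenient to use one extra variable, so that all $r+1$ squares play the same role. Put
\[
B_r=K[x_0,\dots,x_r]/(x_0^2,\dots,x_r^2),\qquad e=x_0+\dots+x_r,\qquad A_r=B_r/(e).
\]
Every linear form of $A_r$ can be written as $L_a=a_0x_0+\dots+a_rx_r$ with $a\in K^{r+1}$.

\begin{lemma}\label{normal}
If any $r$ of the linear forms $\ell_1,\dots,\ell_{r+1}\in K[x_1,\dots,x_r]$ are linearly independent, then $K[x_1,\dots,x_r]/(\ell_1^2,\dots,\ell_{r+1}^2)\cong A_r$ as graded algebras.
\end{lemma}

\begin{proof}
There is a relation $\sum_{i=0}^r c_i\ell_{i+1}=0$ with all $c_i\ne0$. Sending $x_i$ to $c_i\ell_{i+1}$ gives an isomorphism $K[x_0,\dots,x_r]/(e)\to K[x_1,\dots,x_r]$, which takes $x_i^2$ to $c_i^2\ell_{i+1}^2$.
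\end{proof}

We can now state the result, which is \cite[Theorem 2.12]{MR}. Its second part is the conjecture of \cite{HSS}.

\begin{theorem}\label{main}
Let $A=K[x_1,\dots,x_r]/(\ell_1^2,\dots,\ell_{r+1}^2)$, with $\ell_1,\dots,\ell_{r+1}$ general linear forms.
\begin{itemize}
\item[(1)] For $r\in\{2,3,4,5,7\}$, the algebra $A$ has the WLP.
\item[(2)] For $r=6$ and for $r\ge8$, it does not.
\end{itemize}
\end{theorem}

\section{Proof of the main Theorem}

Two propositions prepare the proof of part (2). The first one, taken from \cite{CT} and \cite{BL}, produces a cokernel.

\begin{proposition}\label{coker}
Let $d\ge1$ and $2d\le r$. If the coordinates of $a\in K^{r+1}$ are distinct, then $\times L_a:[A_r]_{d-1}\to[A_r]_d$ is not surjective.
\end{proposition}

\begin{proof}
Let $x_i$ act on $K[X_0,\dots,X_r]$ as $\partial/\partial X_i$, and consider the determinant of size $2d+1$
\[
F=\det\bigl(\,1,\ a_i,\ \dots,\ a_i^{d},\ X_i,\ a_iX_i,\ \dots,\ a_i^{d-1}X_i\,\bigr)_{0\le i\le 2d}.
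\]
It is a form of degree $d$. It is nonzero, since substituting $X_i=a_i^{d+1}$ gives a Vandermonde determinant.

Each $X_i$ occurs in at most one row, so $x_i^2$ annihilates $F$. The substitution $X_i\mapsto X_i+u+va_i$ adds combinations of the first $d+1$ columns to the last $d$ columns, so it fixes $F$. Differentiating with respect to $u$ and $v$ shows that $e$ and $L_a$ annihilate $F$. Some monomial of degree $d$ does not annihilate $F$, and this monomial therefore lies outside $(x_0^2,\dots,x_r^2,e,L_a)$.
\end{proof}

The second one produces a kernel. It is the key step.

\begin{proposition}\label{ker}
Let $m\ge1$ and $2m\le r\le3m$. For all $a$ in a nonempty Zariski open subset of $K^{r+1}$, the map $\times L_a:[A_r]_m\to[A_r]_{m+1}$ is not injective.
\end{proposition}

\begin{proof}
We start in the polynomial ring $T=B_{3m}[t_0,\dots,t_{3m}]$. A permutation $\sigma$ of $\{0,\dots,3m\}$ acts on $T$ by $x_i\mapsto x_{\sigma(i)}$ and $t_i\mapsto t_{\sigma(i)}$. Write $\Sym(f)=\sum_\sigma\sigma f$, the sum being over all permutations. The elements $e=\sum_{i=0}^{3m}x_i$ and $L=\sum_{i=0}^{3m}t_ix_i$ are invariant. Define
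\[
M=\prod_{j=1}^m(t_j-t_{j+m})(t_j-t_{j+2m})\,x_j,\qquad Q=\Sym(M).
\]

\smallskip
\noindent{\bf Claim:} $LQ=e\cdot\Sym(t_0M)$.

\smallskip
\noindent{\bf Proof of the Claim.} The difference of the two sides is
\[
\Sym\bigl((L-t_0e)M\bigr)=\sum_{i=1}^{3m}\Sym(f_i),\qquad\text{where } f_i=(t_i-t_0)\,x_iM .
\]
For $i\le m$ we have $f_i=0$, because $x_i^2=0$. For $i>m$, choose $j\in\{1,\dots,m\}$ and $k$ such that $\{i,k\}=\{j+m,j+2m\}$. Then
\[
f_i=(t_i-t_0)(t_j-t_i)(t_j-t_k)\,x_ix_j\,M',
\]
where $M'$ involves none of the indices $0,i,j,k$. The permutation $(i\ j)(0\ k)$ exchanges the first and third factors, changes the sign of the second, and fixes $x_ix_jM'$. It thus sends $f_i$ to $-f_i$, and so $\Sym(f_i)=0$. The Claim follows.

\smallskip
Given $a\in K^{r+1}$, map $T$ to $A_r$ by putting $t_i=a_i$ for $i\le r$, and $x_i=t_i=0$ for $i>r$. This sends $e$ to $0$, $L$ to $L_a$, and $Q$ to an element $Q_a\in[A_r]_m$ which depends polynomially on $a$. By the Claim, $L_aQ_a=0$. The condition $Q_a\ne0$ is open, so it remains to find one $a$ that satisfies it.

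Take $a_1=\dots=a_m=1$ and all other coordinates $0$. Each term $\sigma M$ of $Q$ is a product of $m$ factors $(t_j-t_i)(t_j-t_k)x_j$, indexed by disjoint triples $(j,i,k)$. Such a factor becomes zero unless $(t_j,t_i,t_k)$ takes the value $(1,0,0)$ or $(0,1,1)$. Only $m$ of the $t_i$ take the value $1$, so in a surviving term all $m$ triples take the value $(1,0,0)$, and the term becomes $x_1\cdots x_m$. The term $M$ itself survives. Hence $Q_a$ is a positive integer multiple of $x_1\cdots x_m$.

Finally, $x_1\cdots x_m\ne0$ in $A_r$. Indeed, since $2m\le r$, there is a homomorphism $A_r\to K[z_1,\dots,z_m]/(z_1^2,\dots,z_m^2)$ which sends $x_j$ to $z_j$ and $x_{j+m}$ to $-z_j$ for $1\le j\le m$, and the other variables to $0$. It takes $x_1\cdots x_m$ to $z_1\cdots z_m\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{normal} we may take $A=A_r$.

\smallskip
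(1) Let $p\le3$, and view $K[z_1,\dots,z_p]/(z_1^2,\dots,z_p^2)$ as a module over $K[y]$, where $y=z_1+\dots+z_p$. It has the following generators; by the \emph{order} of a generator we mean the least exponent $n$ such that $y^n$ kills it.
\[
\begin{array}{c|l|l}
p&\text{generators}&\text{orders}\\ \hline
1&1&2\\
2&1,\ z_1-z_2&3,\ 1\\
3&1,\ z_1-z_2,\ z_1-z_3&4,\ 2,\ 2
\end{array}
\]
These are the first cases of the familiar $\mathfrak{sl}_2$-decomposition of this algebra, and they are immediate to check. For $p=3$, the only point to note is that $y(z_1-z_2)=z_3(z_1-z_2)$ and $y(z_1-z_3)=z_2(z_1-z_3)$ are killed by $y$ and, together with $y^2$, span the component of degree $2$.

Divide $x_0,\dots,x_r$ into three blocks, of the sizes given in the table below. Let $y_1,y_2,y_3$ be the sums of the variables in the blocks, and put $L=y_1-y_2$. In $A/LA$ we have $y_2=y_1$ and $y_3=-2y_1$. Therefore $A/LA$ is generated over $K[y_1]$ by the products $g_1g_2g_3$, where $g_s$ is one of the listed generators for block $s$. If $g_s$ has order $n_s$, this product is killed by $y_1^{\min(n_1,n_2,n_3)}$. Summing over all choices of $(g_1,g_2,g_3)$ gives
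\[
\dim_K A/LA\le N:=\sum\min(n_1,n_2,n_3).
\]
On the other hand, $A=B_r/(e)$ gives $\dim_K[A]_d\ge\binom{r+1}{d}-\binom{r+1}{d-1}$. For $d=\lfloor r/2\rfloor$ the two bounds agree:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|r|r}
r&\text{block sizes}&N&\binom{r+1}{d}-\binom{r+1}{d-1}\\ \hline
2&1,1,1&2&3-1=2\\
3&1,1,2&2+1=3&4-1=3\\
4&1,2,2&2+3\cdot1=5&10-5=5\\
5&1,2,3&3\cdot2+3\cdot1=9&15-6=9\\
7&2,3,3&3+8\cdot2+9\cdot1=28&56-28=28
\end{array}
\]
By Lemma \ref{criterion}, $L$ is a Lefschetz element.

\smallskip
(2) Put $d=\lfloor r/2\rfloor$ and $m=d-1$. Then $2m\le r\le3m$: the second inequality is clear for $r=6$ and $r=8$, and for $r\ge9$ we have $3m\ge3(r-3)/2\ge r$. By Propositions \ref{coker} and \ref{ker}, the map $\times L_a:[A]_{d-1}\to[A]_d$ is neither surjective nor injective for all $a$ in a nonempty open subset of $K^{r+1}$. The set of $a$ for which this map has maximal rank is also open. As $K^{r+1}$ is irreducible, the latter set is empty, and $A$ has no Lefschetz element.
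\end{proof}

The proof of (2) applies unchanged to every degree $d$ with $\lceil r/3\rceil<d\le\lfloor r/2\rfloor$. This accounts for the shape of the answer, including the isolated value $r=7$: the integers $r\ge2$ for which there is no such $d$ are exactly $2,3,4,5$ and $7$.

\end{document}
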